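\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{The Reidemeister graphs are rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all isomorphisms between Reidemeister graphs of knots and non-split links. Each one is induced by switching all crossings, by reflecting the projection surface, by both, or by neither. This holds on the sphere and in the plane, without multiple edges, and for every generating set of unoriented Reidemeister moves. In particular the planar graph is a complete invariant up to mirroring, and the graph of a minimal set of moves is a complete invariant with no mirror ambiguity.
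\end{abstract}
\maketitle

\section{Introduction}

The \emph{Reidemeister graph} of a knot has the diagrams of the knot as vertices and the Reidemeister moves as edges. Barbensi and Celoria \cite{BC} proved that, for diagrams on the $2$-sphere, its isomorphism type determines the knot up to mirroring. Their proof also recovers some of the diagrams.

That proof depends on how the graph is set up. It uses multiple edges, and it recognises the moves through the triangles formed by curls of opposite signs. The planar case is left open in \cite{BC}, and so is the question whether a minimal set of moves gives a complete invariant. Completeness also does not say what the isomorphisms are.

The purpose of this paper is to find all the isomorphisms, in all these settings at once. As in Ivanov's theorem on the curve complex \cite{Iv}, there are only the obvious ones. Let $m$ be the operation which switches every crossing of a diagram, let $r$ be a reflection of the projection surface, and put $V=\{1,m,r,mr\}$. Both $m$ and $r$ mirror the link, while $mr$ preserves it.

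The proofs are elementary and use no result of \cite{BC}, but we borrow three of its ideas: expressing the valence through the sizes of the regions, labelling arcs by many curls, and comparing adjacent crossings by an $\Omega_2$ move followed by an $\Omega_3$ move. The classification of triangles is replaced by a study of the paths along which the valence grows fastest. A related complex was studied by Miyazawa \cite{Mi}, and a complete invariant coming from grid diagrams is given in \cite{BCMT}.

The paper is organised as follows. Section \ref{s:graphs} defines a simple graph $\G(L)$ for each link $L$, depending on a surface ($S^2$ or $\R^2$) and on a generating set $\M$ of moves. Section \ref{s:local} estimates the valence of a diagram. Section \ref{s:global} follows the valence along infinite paths, and deduces that isomorphisms preserve crossing numbers (Theorem \ref{t:cr}). In Section \ref{s:rigid} we prove the main result.

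\begin{thm}\label{t:main}
Fix the surface and the set $\M$. Let $L$ be a knot or a non-split link, let $L'$ be any link, and let $f\colon\G(L)\to\G(L')$ be a graph isomorphism. Then there is a unique $\sigma\in V$ such that $f(D)=\sigma D$ for every diagram $D$ of $L$. If $\M$ is not the set of all moves, then $\sigma\in\{1,mr\}$.
\end{thm}

Conversely, $mr$ always induces an automorphism, and $m$ and $r$ induce isomorphisms onto the graph of the mirror image when all moves are allowed. So we obtain the following.

\begin{cor}\label{c:main}
Let $L$ be a knot or a non-split link, with diagrams on the sphere or in the plane.
\begin{enumerate}
\item If all moves are allowed, $\G(L)$ determines $L$ up to mirroring. Its automorphism group is $(\Z/2)^2$ if $L$ is amphichiral, and $\Z/2$ otherwise.
\item For any other generating set, in particular a minimal one, $\G(L)$ determines $L$. Its automorphism group is $\Z/2$.
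\end{enumerate}
\end{cor}

An isomorphism of graphs with multiple edges induces one of the underlying simple graphs. Hence (1) contains the main theorem of \cite{BC} and its planar version, and (2) answers the question on minimal sets.

Lastly, Section \ref{s:scales} shows that every diagram is determined, up to $V$, by a finite ball around it. We do not treat isomorphisms between the graphs of two split links, and we do not settle Lackenby's question, recorded in \cite{BC}, whether the quasi-isometry type is a complete invariant. We do show that the analogue of Theorem \ref{t:main} for quasi-isometries is false.

\section{The graphs}\label{s:graphs}

Links are unoriented, and diagrams are taken up to isotopy. We regard a planar diagram as a spherical one with a distinguished \emph{outer} region. All other regions, and all regions of a spherical diagram, are \emph{inner}. An \emph{isomorphism} of diagrams is an orientation preserving homeomorphism of $S^2$ which respects the crossings and the outer region, recorded through its action on arcs and regions. Two diagrams are isotopic exactly when they are isomorphic.

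Unless we say otherwise, links are non-split, so their diagrams are connected. A diagram $D$ with $cr(D)=n\ge1$ crossings then has $2n$ \emph{arcs} joining consecutive crossings, and $n+2$ regions, all discs. Each arc has two \emph{sides}, which belong to different regions. The \emph{size} $|F|$ of a region is its number of sides. Regions of size $1$, $2$, $3$ are \emph{monogons}, \emph{bigons} and \emph{triangles}.

An automorphism which fixes a side is trivial. A non-trivial automorphism, even of the underlying projection, can be realised by a rotation, so it preserves at most two regions. We call $D$ \emph{asymmetric} if $\Aut D$ is trivial.

We now recall the moves. A superscript $+$ or $-$ indicates that the crossing number goes up or down.

\smallskip
An $\Omega_1^+$ move adds a \emph{curl} to an arc. The curl \emph{points into} one of the two adjacent regions, which gains two sides. The other gains one side, and a monogon appears. There are two kinds of $\Omega_1$, according to the sign of the crossing. A \emph{run} is a sequence of identical curls placed one after another on an arc.

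\smallskip
An $\Omega_2^+$ move is specified by a \emph{chord}: a path across a region $F$, with a choice of which end goes over. In the plane the path avoids $\infty$. We write $D+b$ for the result of the chord $b$. The region $F$ is cut into two \emph{pieces}, whose sizes add up to $|F|+2$. A bigon appears, and the region across each end of the chord gains two sides. Disjoint chords can be performed in any order. We write $D\preceq D'$ if $D'$ is obtained from $D$ by a sequence of chords.

A chord with both ends on one side, which cuts off an inner monogon, is a \emph{tentacle} (a tentacle of height one in \cite{BC}). It \emph{points into} the region across the arc, which gains four sides, while $F$ gains one. An arc admits four kinds of tentacle. We write $D+N^k$ for the result of placing $k$ tentacles of the kind $N$ side by side.

A bigon is \emph{removable} if an $\Omega_2^-$ move applies to it. This move merges its two \emph{end regions}, those opposite to it at its crossings. A diagram without removable bigons is \emph{taut}.

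\smallskip
Give a corner of a region the sign $+$ if, going anticlockwise around the region, one arrives at it on the overstrand, and $-$ otherwise. Adjacent corners at a crossing have opposite signs. An arc is \emph{alternating}, that is over at one end and under at the other, exactly when the two corners at the ends of one of its sides have equal signs.

An $\Omega_3$ move applies to an inner triangle with three distinct crossings whose signs are not all equal. There are two kinds, $(+,+,-)$ and $(-,-,+)$, and each is its own inverse. The move replaces the triangle by one of the opposite checkerboard colour. It adds a side to the three regions opposite its corners, and takes one from the three regions across its sides.

\smallskip
In the presence of $\Omega_2$, either kind of $\Omega_1$ generates the other, and likewise for $\Omega_3$. Moves of all three types are necessary \cite{Ha}. So by Reidemeister's theorem \cite{Re} the \emph{generating sets} are the nine sets containing $\Omega_2$, at least one $\Omega_1$ and at least one $\Omega_3$. Four of them are minimal. Both $m$ and $r$ exchange the two kinds of $\Omega_1$ and the two kinds of $\Omega_3$.

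\begin{defi}
Fix the surface and a generating set $\M$. For any link $L$, the \emph{Reidemeister graph} $\G(L)$ is the simple graph whose vertices are the diagrams of $L$, two distinct diagrams being adjacent if they differ by a move in $\M$. We write $v(D)$ for the valence of $D$.
\end{defi}

The graph is connected and locally finite. From now on moves are taken from $\M$, and $\varepsilon\in\{1,2\}$ is the number of kinds of $\Omega_1$ in $\M$.

Versions of the next lemma are well known for curves without crossing information \cite{Kh,IT}.

\begin{lemma}\label{l:reduce}
Let $D$ be a diagram with at least one crossing.
\begin{enumerate}
\item The end regions of a removable bigon are distinct.
\item There is only one taut diagram $T$ with $T\preceq D$.
\item Suppose that $D$ admits no $\Omega_1^-$ move, and that $Z$ is obtained from $D$ by adding curls of any signs. Then a sequence of $\Omega_1^-$ moves on $Z$ can remove only added crossings.
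\end{enumerate}
\end{lemma}
\begin{proof}
If (1) failed, removing the bigon would disconnect the diagram.

For (2), consider two removable bigons. If they have no common crossing, the removals commute. If they have one, they lie in opposite corners there, and the removals give the same diagram. If they have two, some component has only these two crossings and is over at both or under at both, so the link is split. Thus the removal of bigons is locally confluent. Since it terminates, its final result is unique \cite{Ne}.

For (3), note that curls only enlarge the regions of $D$. A monogon of $Z$ is therefore either an untouched monogon of $D$, or bounded by an added curl with nothing on its loop. Removing such a curl leaves a diagram of the same form.
\end{proof}

Call a diagram \emph{uneven} if it has a crossing, it has no monogons, at least eleven of its regions have a size shared by no other region, and its outer region, if any, has size at least $3$.

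\begin{lemma}\label{l:uneven}
For every $D$ there is an uneven $X\succeq D$. An uneven diagram $X$ is asymmetric. If $b$ is a chord of $X$ joining different sides, then $X+b$ has no monogons and its projection has no non-trivial automorphism.
\end{lemma}
\begin{proof}
We may assume that $D$ has a crossing. A chord joining different sides creates no monogon. The region across the side of a monogon has size at least $2$, so some chord of this sort enlarges the monogon. In this way we eliminate all monogons.

Choose an arc $y$, on the outer region in the planar case, an inner region $F$ adjacent to it, and another arc $x$ of $F$. Perform $t$ parallel chords in $F$ from $x$ to $y$, with $t$ large. The regions across $x$ and $y$ now have size at least $2t$, and all others have bounded size. Use disjoint chords to cut off from one of the large regions eleven pieces, with distinct sizes between $t/100$ and $t/50$. The result is uneven.

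A chord alters at most three regions and produces at most five new or altered ones. So $X+b$, like $X$, has three regions of unique size, and every automorphism preserves them.
\end{proof}

\section{Local properties}\label{s:local}

Put $\lambda_F=2$ if $F$ is the outer region and $\lambda_F=1$ otherwise, and let
$$\Phi(D)=\sum_F\lambda_F|F|^2 .$$
A region $F$ contains $\lambda_F|F|(|F|+1)$ chords, and a diagram with $n$ crossings admits only $O(n)$ other moves. Different moves may lead to the same neighbour, so we need to know that most chords do not.

Call a chord of $D$ \emph{generic} if its pieces have size at least $3$, and neither size lies in $[\,|F|,|F|+4\,]$ for any region $F$ of $D$.

\begin{prop}\label{p:valence}
Let $D$ have $n\ge1$ crossings, and let $q$ be the number of distinct sizes of its regions.
\begin{enumerate}
\item If $b$ is generic, every isomorphism $D+b\to D+b'$ comes from an automorphism of $D$ taking $b$ to $b'$. Moreover $D+b$ is asymmetric.
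\item All but $O(qn)$ chords are generic, and, with absolute constants,
$$v(D)\le\Phi(D)+O(n),\qquad v(D)=\frac{\Phi(D)}{|\Aut D|}+O(qn).$$
The last error term is always $O(n^{3/2})$.
\end{enumerate}
\end{prop}
\begin{proof}
Apart from the pieces of $b'$, each region of $D+b'$ has size $2$ or size in some $[\,|F|,|F|+4\,]$. So an isomorphism takes the pieces of $b$ to those of $b'$. It then takes the bigon of $b$ to a removable bigon whose end regions are the pieces of $b'$. If this were not the bigon of $b'$, it would be a removable bigon of $D$ with equal end regions, contrary to Lemma \ref{l:reduce}(1). Removing the two bigons gives the required automorphism of $D$.

An automorphism of $D$ which preserves a chord fixes the side at its upper end, so it is trivial. This completes (1), and shows that $\Aut D$ acts freely on the generic chords.

Boundedly many chords start on a given side and have a piece of a given size. Hence $O(qn)$ chords are not generic. By (1), the generic ones give one neighbour for each orbit of $\Aut D$, and the estimates follow. Finally the sizes add up to $4n$, so $q=O(\sqrt n)$.
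\end{proof}

The \emph{excess} of a region is $e(F)=\max(|F|-2,0)$. For a checkerboard colouring, the \emph{black excess} and the \emph{white excess} are the sums of $e(F)$ over the regions of each colour. A colouring is carried along by any move.

\begin{lemma}\label{l:excess}
A move increases the excess of each colour by at most $4$, and the total excess by at most $5$. If the total goes up by $5$, the move is a chord with both ends on one side of an arc which does not bound a monogon. The increase is then $1$ in the colour of the region containing the chord, and $4$ in the other.
\end{lemma}
\begin{proof}
An $\Omega_1^+$ or $\Omega_3$ move increases the excess of each colour, and the total, by at most $3$. An $\Omega_1^-$ move increases neither. The same holds for $\Omega_2^-$, which merges regions of sizes $p$ and $p'$ into one of size $p+p'-2$.

A chord in $F$ adds four sides to regions of the other colour. Its pieces have total excess $e(F)$, unless one of them is a monogon and $|F|\ge2$, in which case they have total excess $e(F)+1$. In that case the four sides go to a single region, whose excess rises by $4$ only if it had size at least $2$.
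\end{proof}

\section{Global properties}\label{s:global}

Put $\lambda=1$ on the sphere and $\lambda=2$ in the plane. From here on, constants in $O(\cdot)$ may depend on the starting data, but not on $k$.

\begin{prop}\label{p:ray}
Along any path $X_0,X_1,\dots$ in $\G(L)$ we have $v(X_k)\le(16\lambda+1)k^2+O(k)$. If
\begin{equation}\label{e:fast}
v(X_k)=(16\lambda+1)k^2+O(k),
\end{equation}
then there is $k_0$ such that each $X_k$ with $k\ge k_0$ is obtained by placing $k-k_0$ tentacles side by side on arcs of $X_{k_0}$.
\end{prop}
\begin{proof}
Colour $X_0$, making the outer region black in the planar case, and carry the colouring along. Let $s_k$ and $t_k$ be the black and white excess of $X_k$. Let $a_k$ and $b_k$ be the largest excess of a single black and of a single white region. Since $|F|^2\le e(F)^2+4|F|$ and $cr(X_k)=O(k)$,
\begin{equation}\label{e:lp}
v(X_k)\le\lambda a_ks_k+b_kt_k+O(k)\le\lambda s_k^2+t_k^2+O(k).
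\end{equation}
By Lemma \ref{l:excess}, for some $C$ the point $(s_k,t_k)/(k+C)$ lies in the polygon
$$0\le s,t\le4,\qquad s+t\le5 .$$
Cut this polygon along $s=t$. At the vertices of the two halves, the convex function $\lambda s^2+t^2$ is at most $16\lambda+1$. Equality holds only at $(4,1)$ and, if $\lambda=1$, at $(1,4)$. This proves the upper bound. By convexity on each half, the function falls short of $16\lambda+1$ by at least a fixed multiple of the distance to the nearest maximum.

Assume \eqref{e:fast}. Then $(s_k,t_k)$ stays within bounded distance of $(4k,k)$ or, if $\lambda=1$, of $(k,4k)$. By Lemma \ref{l:excess} it cannot pass from one alternative to the other once $k$ is large. Exchanging colours if necessary, we may assume the first. Now \eqref{e:lp} shows that $s_k-a_k$ and $t_k-b_k$ are bounded. So there are one large black region $A$ and one large white region $B$, and the other regions have bounded total excess.

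The integers $s_k+t_k-5k$ and $s_k-4k$ are non-increasing and bounded below, hence eventually constant. From then on, by Lemma \ref{l:excess}, every move is a chord in a white region with both ends on one side. White regions are inner, so the move is a tentacle. It raises the excess of both regions adjacent to its arc, and lowers no excess. As the excess outside $A$ and $B$ is bounded, from some time $k_0$ on every tentacle is placed on an arc separating $A$ from $B$. Such a tentacle divides its arc into five, and only the first and the last of these separate $A$ from $B$. The statement follows.
\end{proof}

\begin{lemma}\label{l:fast}
Let $D$ be uneven, and let $N$ be a tentacle, pointing into the outer region in the planar case. Then the path $D+N^k$ satisfies \eqref{e:fast}. Moreover, the graph of a non-split link is not isomorphic to the graph of a split link.
\end{lemma}
\begin{proof}
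The diagram $D+N^k$ has regions $A$ and $B$ of sizes $4k+O(1)$ and $k+O(1)$, and the others have bounded size. For large $k$ it has three regions of unique size, so it is asymmetric. Proposition \ref{p:valence} gives \eqref{e:fast}.

A split link has a diagram consisting of an uneven diagram $D$ of a non-split sublink, and a non-empty diagram $D'$ in a small disc inside $A$. There are $16\lambda k^2+O(k)$ generic chords of $D+N^k$ in $A$, and each can be drawn with $D'$ in either piece. For large $k$, an isomorphism between two of the resulting diagrams preserves the large connected component. By Proposition \ref{p:valence}(1) they are therefore all distinct. So the valence along this path is at least $32\lambda k^2-O(k)$, which Proposition \ref{p:ray} forbids for a non-split link.
\end{proof}

For the rest of this section and the next, fix an isomorphism $f\colon\G(L)\to\G(L')$ with $L$ non-split. By Lemma \ref{l:fast}, $L'$ is also non-split, so whatever we prove for $f$ holds for $f^{-1}$. Put
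$$h(D)=cr(D)-cr(fD).$$
A chord adds two crossings and no move adds more. Hence
\begin{equation}\label{e:mono}
D\preceq D'\quad\Longrightarrow\quad h(D)\le h(D').
\end{equation}
Call a chord $b$ of $D$ \emph{good} if $h(D+b)=h(D)$, that is, if $f(D+b)$ is obtained from $fD$ by a chord. We first show that a chord which cuts a large region in a suitable proportion is good.

\begin{lemma}\label{l:long}
Let $Z_k$ be diagrams of $L$ at distance $O(k)$ from $Z_0$. Suppose that $Z_k$ has a region of size $\ell k+O(1)$, with $\ell\ge1$, possibly a second one of size $\ell'k+O(1)$, and that the other regions have bounded size. For $0<\theta<1$, let $b_{k,\theta}$ be a chord in the first region with a piece of size $\theta k+O(1)$. Then, for some $\theta$, the chord $b_{k,\theta}$ is good for infinitely many $k$.
\end{lemma}
\begin{proof}
For all but finitely many $\theta$, the chord $b_{k,\theta}$ is generic when $k$ is large. By Proposition \ref{p:valence}, each limit point of $v(Z_k+b_{k,\theta})/k^2$ is then a positive number
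\begin{equation}\label{e:limit}
\lambda_1\theta^2+\lambda_2(\ell-\theta)^2+\lambda_3\ell'^2,
\end{equation}
where $\lambda_i\in\{1,2\}$, and the last term is absent if there is no second region.

The diagram $X_k=fZ_k$ has $O(k)$ crossings. Pass to a subsequence along which $\Phi(X_k)/k^2$ converges and, for each $j$, the size of the $j$-th largest region divided by $k$ converges. Let $\mathbb F$ be the countable field generated by these limits. The $j$-th largest region has size $O(k/j)$, uniformly in $j$. So for any choice of regions $F_k$ of $X_k$, all limit points of $|F_k|/k$ lie in $\mathbb F$.

Let $X_k'$ be obtained from $X_k$ by a move which is not a chord. If the move is not $\Omega_2^-$, then $\Phi(X_k')=\Phi(X_k)+O(k)$. If it is, we must add one of finitely many integral quadratic forms in the sizes of the two merged regions. Thus all limit points of $\Phi(X_k')/k^2$ lie in $\mathbb F$. By Proposition \ref{p:valence},
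$$v(X_k')/k^2=\Phi(X_k')/\bigl(k^2|\Aut X_k'|\bigr)+o(1),$$
so all limit points of $v(X_k')/k^2$ lie in $\mathbb F$ too.

Choose $\theta$ outside the finite exceptional set, such that none of the numbers \eqref{e:limit} lies in $\mathbb F$. Since $f$ preserves valences, $b_{k,\theta}$ is good for all large $k$ in the subsequence.
\end{proof}

Call an arc $x$ of $D$ \emph{free} if, for some kind $N$ of tentacle on $x$, we have $h(D+N^k)=h(D)$ for all $k$. One free arc is enough to make every chord good.

\begin{prop}\label{p:spread}
If $D$ has a free arc, then $h(Z)=h(D)$ for all $Z\succeq D$.
\end{prop}
\begin{proof}
We first show the following.

\smallskip
(a) \emph{If $b$ is a chord with an end on a free arc $x$, then $b$ is good, and the parts of $x$ on either side of that end are free in $D+b$.}

Place the tentacles $N^k$ in a short interval of $x$ around the end of $b$, and slide this end into a gap between two of them. Lemma \ref{l:long} applies to $Z_k=D+N^k$, with $\ell=4$ or $\ell=1$. So there are diagrams $D+N^k+b$ on which $h$ equals $h(D)$, with arbitrarily many tentacles on each side of the end of $b$. We may perform $b$ first, and then any number of the tentacles on one side. Now (a) follows from \eqref{e:mono}.

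\smallskip
(b) \emph{If $x$ is free and another arc $y$ lies on a common region $F$ with $x$, then $y$ is free.}

Let $F'$ be the region across $y$ from $F$, and let $a$ be a tentacle on $y$ which points into $F$. As a chord, $a$ lies in $F'$. Let $Z_k$ be obtained from $D$ by $k$ parallel chords in $F$ from $x$ to $y$. By (a), applied $k$ times, $h(Z_k)=h(D)$.

In $Z_k$ the region $F'$ has size $2k+O(1)$ or $4k+O(1)$. Draw $a$ so that it spans the ends of $\lfloor\theta k/2\rfloor$ of the parallel chords. By Lemma \ref{l:long}, $h(Z_k+a)=h(D)$ for some $k$ and $\theta$. Since $D\preceq D+a\preceq Z_k+a$, the chord $a$ is good in $D$.

The same argument applies to $D+N^j$, in which a part of $x$ is free and lies on a common region with $y$. Hence $h(D+a+N^j)=h(D)$ for every $j$, so $x$ is still free in $D+a$. We can therefore repeat the argument for a second tentacle next to $a$, and so on. This proves (b).

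\smallskip
Since $D$ is connected, (b) shows that all its arcs are free. By (a), every chord $b$ is good and $D+b$ again has a free arc. We conclude by induction on the number of chords.
\end{proof}

\begin{thm}\label{t:cr}
For every diagram $D$ of $L$ we have $cr(fD)=cr(D)$. In particular $f$ preserves each of the five types $\Omega_1^\pm$, $\Omega_2^\pm$, $\Omega_3$ of directed edge.
\end{thm}
\begin{proof}
Choose an uneven $D_1\succeq D$, and let $E_k=D_1+N^k$ be as in Lemma \ref{l:fast}. The path $fE_k$ satisfies \eqref{e:fast}. Take $k_0$ from Proposition \ref{p:ray}, and put $E=E_{k_0}$. Then $h(E_k)=h(E)$ for $k\ge k_0$, so $E$ has a free arc.

Some arc of $fE$ receives unboundedly many tentacles of a single kind $N'$. So for each $j$ there is $k$ with $fE\preceq fE+N'^j\preceq fE_k$. By \eqref{e:mono} for $f^{-1}$, this arc is free with respect to $f^{-1}$.

Apply Proposition \ref{p:spread} to both $f$ and $f^{-1}$. It shows that $f$ maps $\mathcal C=\{Z: Z\succeq E\}$ onto $\{Z':Z'\succeq fE\}$, and that $h$ is constant on $\mathcal C$. In particular, at a vertex of $\mathcal C$ an edge is a chord if and only if its image is.

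For a curl $c$ added to $Z\in\mathcal C$, put $\delta(Z,c)=cr(f(Z+c))-cr(fZ)$. We have just seen that $\delta(Z,c)\ne2$, and we claim that $\delta(Z,c)=1$. Suppose instead that $\delta(Z,c)\le0$. A small curl can be kept out of the way of any chord $b$. As $b$ is good, this gives a curl $c$ on $Z+b$ with $\delta(Z+b,c)\le\delta(Z,c)$. So we may add to $fZ$ any chords we like, without increasing $\delta$.

First put three tentacles on every arc of $fZ$. The only regions of size at most $3$ are now the monogons and bigons of these tentacles. Removing such a bigon leads to a vertex of $f(\mathcal C)$, so it corresponds to an $\Omega_2^-$ move in $\G(L)$, and not to our curl. Hence $\delta=-1$. Next add chords until there are no monogons. Then $\delta\le-1$ and $\delta\neq-1$, so $\delta=-2$. Finally put three tentacles on every arc again. This forces $\delta=-1$, although $\delta$ cannot increase. The claim is proved.

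Now take an uneven $Z\in\mathcal C$. It has $4\varepsilon\,cr(Z)$ possible curls, which give distinct neighbours by Lemma \ref{l:reduce}(3) and asymmetry. By the claim, $f$ takes these neighbours to diagrams obtained from $fZ$ by a curl. There are at most $4\varepsilon\,cr(fZ)$ of those, so $h(Z)\le0$. Since $D\preceq Z$, we get $h(D)\le0$. The same argument for $f^{-1}$ gives $h(D)\ge0$.
\end{proof}

\section{Rigidity of the graphs}\label{s:rigid}

We prove Theorem \ref{t:main} in stages. We recover the regions of an uneven diagram, then its projection, and then its crossings. After that we show that the resulting element of $V$ does not depend on the diagram, and pass to arbitrary diagrams.

A \emph{site} is a side together with the sign of a curl allowed by $\M$. For each arc $x$, fix two sites $c_x$ and $\bar c_x$ on opposite sides of $x$.

\begin{prop}\label{p:labels}
Let $X$ be an asymmetric diagram of $L$ with a crossing and no monogons. There are bijections $\phi=\phi_X$ from the sites, sides, arcs, ends of arcs and regions of $X$ to those of $fX$, with the following properties.
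\begin{enumerate}
\item They respect the side of a site, the arc of a side or of an end, the region of a side, and the outer region.
\item Let $\widehat X$ be obtained by putting on each arc $x$ either nothing, or one run, or a run at $c_x$ and a run at $\bar c_x$ one after the other. Then $f\widehat X$ is obtained from $fX$ by putting runs of the same lengths at the corresponding sites, in the corresponding order.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{l:reduce}(3) and asymmetry, a diagram obtained from $X$ by adding curls determines its \emph{decoration}: the sequence of curls along each arc, the sequence on the loop of each of these, and so on. By Theorem \ref{t:cr}, $fX$ admits no $\Omega_1^-$ move and has $4\varepsilon\,cr(fX)$ neighbours with one more crossing. So $fX$ is asymmetric as well. Thus $f$ induces an isomorphism between the two sets of decorations, ordered by addition of curls. In particular it gives a bijection $\phi$ of sites.

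Above two distinct sites $c,d$ there are two decorations with two curls, $cd$ and $dc$, if the sites are on the same arc. Otherwise there is only one. So $\phi$ induces a bijection of arcs.

A decoration with two curls which lies above only one site $c$ is either $cc$, or is \emph{nested}, consisting of $c$ with a curl on its loop. Take a site $d\ne c$ on the same arc. The number of decorations with three curls lying above both the given one and $d$ is three in the first case, and two in the second. Hence $f$ preserves nested decorations. It therefore preserves the \emph{flat} ones, in which no curl lies on the loop of another. It follows that $f$ takes the run $c^k$ to $\phi(c)^k$, and takes a flat decoration with $k$ curls at $c$ to one with $k$ curls at $\phi(c)$.

Give the vector space spanned by the regions the inner product in which they are orthogonal and $\langle F,F\rangle=\lambda_F$. For a site $c$ put $u(c)=2F+F'$, where the curl points into $F$ and $F'$ is the other adjacent region. By Proposition \ref{p:valence}, a flat decoration with $k$ curls at $c$ and $k$ further curls at $d$ has valence
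$$\|u(c)+u(d)\|^2k^2+O(k).$$
So $\phi$ preserves all the products $\langle u(c),u(d)\rangle$. Two sites on one arc have the same side exactly when their vectors are equal, so $\phi$ induces a bijection of sides. If $\bar c$ is on the side opposite to $c$, then $2u(c)-u(\bar c)=3F$. Hence $\phi$ preserves the products of the regions containing any two sides. This gives the bijection of regions, and shows that it respects the outer one.

Finally, match the end of $x$ nearer to $c_x$ in the decoration $c_x\bar c_x$ with the end of $\phi(x)$ nearer to $\phi(c_x)$ in its image. A flat decoration with two consecutive runs at $c_x$ and $\bar c_x$ lies above just one of $c_x\bar c_x$ and $\bar c_xc_x$, and this determines its order. This proves (2).
\end{proof}

\begin{lemma}\label{l:chord}
Let $X$ be uneven, and let $b$ be a chord in a region $F$ joining different arcs $x$ and $y$. Put $Y=X+b$. Then $fY=fX+b'$ for a chord $b'$ in $\phi_X(F)$ joining $\phi_X(x)$ and $\phi_X(y)$. Under this identification, $\phi_Y$ takes the pieces of $b$ to those of $b'$, and agrees with $\phi_X$ on the sides of the other arcs. It takes the part of $x$ or $y$ at a given end to the part of the image arc at the corresponding end, respecting sides.
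\end{lemma}
\begin{proof}
By Lemma \ref{l:uneven}, $\phi_Y$ is defined. The move cuts $x$ into $x_1,x_0,x_2$ and $y$ into $y_1,y_0,y_2$, where $x_0$ and $y_0$ bound the new bigon. Put a run on each arc of $Y$ other than $x_0$ and $y_0$. Take the lengths to be distinct powers of $2$, at least $4$, and use the sites $c_x,\bar c_x,c_y,\bar c_y$ on $x_1,x_2,y_1,y_2$. Call the result $\widehat Y$. Removing its bigon gives a decoration $\widehat X$ of $X$.

Proposition \ref{p:labels} describes both $f\widehat Y$ and $f\widehat X$, and by Theorem \ref{t:cr} they differ by the removal of a bigon. This bigon must be bounded by the two bare arcs of $f\widehat Y$, so it is a removable bigon of $fY$. Removing it from $fY$ gives a diagram with $cr(X)$ crossings, from which $f\widehat X$ is obtained by adding curls. By Lemma \ref{l:reduce}(3) this diagram is $fX$. Thus $fY=fX+b'$ for some chord $b'$.

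Now compare the two descriptions of the curls on $f\widehat X$. Different sets of runs have different total lengths. So the numbers of curls identify the arcs, the directions in which the runs point identify the sides, and the order of the two runs on $\phi_X(x)$ and on $\phi_X(y)$ identifies the ends. This gives the statements on arcs and sides.

The sides of $x_1$ and $x_2$ facing $F$ lie in different regions of $Y$, namely the two pieces. So their images lie in different regions of $fY$. Hence $b'$ lies in $\phi_X(F)$, and these regions are its pieces.
\end{proof}

\begin{prop}\label{p:uneven}
If $X$ is uneven, then $fX=\sigma X$ for some $\sigma\in V$. The same holds for every taut diagram.
\end{prop}
\begin{proof}
Given a corner of a region $F$ of $X$, take a chord which cuts off that corner in a piece of size $2$. By Lemma \ref{l:chord}, the corresponding piece in $fX$ has size $2$ and is bounded by the corresponding parts of arcs. So the corresponding ends meet at a corner of $\phi(F)$.

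Thus $\phi$ is a bijection on the triples consisting of an arc, one of its sides and one of its ends. It commutes with changing the side, with changing the end, and with passing to the other arc at a corner. It is therefore induced by a homeomorphism of $S^2$ taking the projection of $X$ to that of $fX$, and respecting the outer region. We show that $\phi$ preserves the property of being alternating. As the projection is connected, it will then respect all the crossings or switch all of them.

Let $z$ be an arc of $X$. Its ends are at different crossings, since $X$ has no monogons. Suppose first that $z$ lies on a bigon, which is necessarily inner. Put long runs on all arcs except the two of this bigon. The result admits an $\Omega_2^-$ move exactly when $z$ is not alternating. By Proposition \ref{p:labels}(2), $\phi(z)$ is alternating if and only if $z$ is.

Now suppose that both regions at $z$ have size at least $3$. In each of them there are two chords which join the sides before and after $z$ and cut off an inner triangle along $z$. They give the new corner of the triangle its two possible signs.

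We count how many of these four triangles admit an $\Omega_3$ move of a given kind. The signs at the ends of $z$ are reversed on passing from one region to the other. If $z$ is alternating they are $(+,+)$ in one region and $(-,-)$ in the other, and the count is $1$. Otherwise they are unequal in both, and the count is $2$. So the number of these triangles which admit a move in $\M$ determines whether $z$ is alternating.

By Lemma \ref{l:chord}, our four chords correspond to chords of the same description at $\phi(z)$. The two chords in one region give different diagrams, since their common projection has no non-trivial automorphism. Their images are therefore different, and the correspondence is a bijection.

It remains to see that $f$ detects whether the triangle $T$ of such a diagram $Y$ admits a move. Put long runs on all arcs of $Y$ except the three of $T$, with one run much longer than the rest. Then $T$ is the only triangle, and one region is much larger than all others. An $\Omega_3$ move on $T$ changes the number of regions having the colour of the largest one, so it leads to a different vertex. Hence $T$ admits a move exactly when the decorated diagram has a neighbour with the same crossing number. By Theorem \ref{t:cr} and Proposition \ref{p:labels}(2), this holds for $T$ if and only if it holds for $\phi_Y(T)$. We conclude that $fX=\sigma X$.

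If $Z$ is taut, choose an uneven $X\succeq Z$. Then $fZ$ and $\sigma Z$ are taut, and both are $\preceq fX=\sigma X$. They are equal by Lemma \ref{l:reduce}(2).
\end{proof}

\begin{prop}\label{p:taut}
There is a unique $\sigma\in V$ such that $fZ=\sigma Z$ for all taut diagrams $Z$ of $L$.
\end{prop}
\begin{proof}
We use two integer valued functions of a diagram. Let $w$ be the sum, over the monogons, of the signs of their crossings. To define $J$, consider the arcs which join the crossings of two different monogons. Travelling along such an arc, count $+1$ if the first curl points left and the second right, $-1$ if the first points right and the second left, and $0$ otherwise. The count does not depend on the direction of travel, and $J$ is the total.

A move changes $w$ and $J$ by at most an absolute constant $C$. The operations $m$, $r$, $mr$ take $(w,J)$ to $(-w,J)$, $(-w,-J)$, $(w,-J)$ respectively. So if $w$ and $J$ are non-zero on a taut diagram, the element of $V$ given by Proposition \ref{p:uneven} is unique, and is determined by the signs of $w$ and $J$ on the diagram and on its image. This has the following consequence.

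\smallskip
$(*)$ \emph{Two taut diagrams at distance $d$, on which $|w|$ and $|J|$ exceed $Cd$, have the same element of $V$.}

\smallskip
Let $W$ consist of three consecutive curls: one pointing left, one pointing right, and one which carries a fourth curl pointing into its loop. All four have the same allowed sign. For a diagram $D$ and a point $p$ on an arc, let $D[p,k]$ be obtained by putting a run of four curls on every arc and $k$ consecutive copies of $W$ at $p$. This diagram is taut, and both $|w|$ and $|J|$ are at least $k-O(1)$ on it.

By $(*)$, the element of $V$ attached to $D[p,k]$ is the same for all large $k$. It does not depend on $p$, since we can transfer the copies of $W$ to another point one at a time. If $D$ and $D'$ differ by a move, choose $p$ outside the disc where the move takes place. Then the distance between $D[p,k]$ and $D'[p,k]$ is bounded independently of $k$. So $D$ and $D'$ have the same element. As $\G(L)$ is connected, a single $\sigma$ serves for all $D$, and no other element does.

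Let $X$ be uneven. Then $fX$ has $cr(X)$ crossings and is obtained from $f(X[p,k])=\sigma(X[p,k])$ by removing curls. Lemma \ref{l:reduce}(3) gives $fX=\sigma X$. The last paragraph of the previous proof now gives $fZ=\sigma Z$ for every taut $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\sigma$ from Proposition \ref{p:taut}, and call a diagram $Z$ \emph{fixed} if $fZ=\sigma Z$. A \emph{marked diagram} is a diagram $D$ of $L$ with finitely many points on its arcs, each with a choice of side. A crossingless diagram counts as having one arc. For a vector $\mathbf k$ of non-negative integers, let $D(\mathbf k)$ be obtained by putting a run of $k_i$ curls, of one fixed allowed sign, at the $i$-th mark.

We claim that $D(\mathbf k)$ is fixed whenever all the $k_i$ are large enough. When there are no marks, this says that $D$ is fixed.

We argue by induction on $cr(D)$ and, for a given crossing number, on the number of unmarked arcs. If every arc is marked, $D(\mathbf k)$ is taut once all $k_i\ge3$, so it is fixed.

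Otherwise add a new mark on an unmarked arc, and write $j$ for the length of its run. Let $\mathcal S$ be the finite set consisting of this marked diagram and of all those obtained from it by successively removing curls, of either sign, whose loops carry no mark. The inductive hypothesis applies to every member of $\mathcal S$. So there is $K\ge1$ such that $D'(\mathbf k,K)$ is fixed whenever $D'\in\mathcal S$ and all $k_i\ge K$. We show, by downward induction on $j=K,\dots,0$, that
$$D'(\mathbf k,j)\ \text{is fixed whenever}\ D'\in\mathcal S\ \text{and all}\ k_i\ge2K-j .$$

Let $j<K$, and put $Z=D'(\mathbf k,j)$ and $Y=D'(\mathbf k,j+1)$. Then $Y$ is fixed. By Theorem \ref{t:cr}, $fZ$ is obtained from $\sigma Y$ by removing a curl. So $fZ=\sigma Z'$, where $Z'$ is obtained from $Y$ by removing a curl. There are three cases.
\begin{itemize}
\item The curl belongs to the last run. Then $Z'=Z$.
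\item It belongs to another run. Then $Z'=D'(\mathbf k',j+1)$, with all $k_i'\ge2K-j-1$.
\item It is a curl of $D'$. All the runs of $Y$ are non-empty, so its loop carries no mark. Then $Z'=D''(\mathbf k,j+1)$ with $D''\in\mathcal S$.
\end{itemize}
In the last two cases $Z'$ is fixed, so $fZ'=\sigma Z'=fZ$, and again $Z'=Z$. Thus $Z$ is fixed. Taking $j=0$ proves the claim, and hence $f=\sigma$.

Finally, suppose that $\sigma\in\{m,r\}$. The sum of the signs of the self-crossings of the components is negated by $\sigma$. So an edge adding a curl of one sign goes to an edge adding a curl of the other, and $\M$ contains both kinds of $\Omega_1$.

A chord ending on the loop of a curl turns its monogon into a triangle which admits an $\Omega_3$ move, whose kind depends on the sign of the curl. So some diagram of $L$ has a triangle of a kind belonging to $\M$. Put runs on all its other arcs, as in the proof of Proposition \ref{p:uneven}. The result has a neighbour with the same crossing number. So does its image under $\sigma$, whose only triangle is of the other kind. Hence $\M$ contains all the moves.
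\end{proof}

\section{Small and large scales}\label{s:scales}

It is shown in \cite{BC} that a large enough ball in the spherical graph characterises the knot. Theorem \ref{t:main} implies that a large enough ball also characterises its centre.

\begin{cor}
Let $D$ be a diagram of a non-split link. There is $R$ with the following property. If $D'$ is a diagram of a non-split link, and the balls of radius $R$ about $D$ and $D'$ are isomorphic by a map taking $D$ to $D'$, then $D'=\sigma D$ for some $\sigma\in V$.
\end{cor}
\begin{proof}
We first reduce to finitely many $D'$. Let $M$ be the largest size of a region of $D'$. A chord in that region, with pieces of sizes $p$ and $p'$, changes $\sum|F|^2$ by $-2pp'+O(M)$. So the valence of $D'$ grows at least linearly with $M$. Since $v(D')=v(D)$, we have $M\le M_0$ for some $M_0$ depending only on $D$. This also bounds $|\Aut D'|$, because $\Aut D'$ is a finite group of rotations of order at most $\max(M_0,4)$ each.

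Add a run of $M_0+1$ curls at a site of $D'$. The result has at most two regions of size greater than $M_0$, both of bounded size, and the run lies along them. So each diagram arises in this way from a bounded number of sites. The number of vertices in the ball of radius $M_0+1$ therefore bounds $cr(D')$, and only finitely many $D'$ remain.

If one of these had isomorphic balls of every radius, K\"onig's lemma would give an isomorphism of the whole graphs taking $D$ to $D'$. Theorem \ref{t:main} would then give $D'=\sigma D$. So a single $R$ excludes all the others.
\end{proof}

At large scales rigidity fails.

\begin{prop}
The graph $\G(L)$ has a bi-Lipschitz involution which is not at bounded distance from any map induced by an element of $V$.
\end{prop}
\begin{proof}
Let $g$ switch every crossing which is the corner of an inner monogon. This is an involution of the diagrams of $L$. Suppose that $D$ and $D'$ differ by a move. Switch in both the crossings which lie outside the disc of the move and are corners of inner monogons in both. The resulting diagrams still differ by one move. They differ from $gD$ and $gD'$ by switching boundedly many curls, each at a bounded cost. So $g$ is Lipschitz.

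Add to a fixed diagram $k$ positive curls, each carrying a positive curl on its loop, and call the result $D_k$. The sum of the signs of the self-crossings is $O(1)$ for $gD_k$, and $\pm2k+O(1)$ for $\sigma D_k$. A move changes this sum by at most $1$.
\end{proof}

Some questions remain. The first is due to Lackenby; see \cite{BC}.

\begin{ques}
Does the quasi-isometry type of $\G(K)$ determine the knot $K$ up to mirroring?
\end{ques}

\begin{ques}
Does Theorem \ref{t:main} hold when both links are split?
\end{ques}

\begin{ques}
Is there a single radius $R$ which determines every diagram up to $V$?
\end{ques}

\begin{ques}
Does the graph built from one of Polyak's minimal sets of oriented moves \cite{Po} determine the oriented knot?
\end{ques}

\end{document}
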